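\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fex}{f_{\rm ex}}

\begin{document}

\title{Lower Bounds and a Limiting Law for the Osmotic Pressure of Macroions of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The osmotic pressure of like-charged macroions is studied in the nonlinear Poisson-Boltzmann theory, with all many-body forces and the thermal motion of the macroions retained. No cell model or symmetry is assumed. When the permittivity of the macroions does not exceed that of the solvent, the proposed equation of state $PV=NkT+E$ is replaced by a rigorous inequality of the same form. Its potential is the lower envelope of the potentials obtained by deleting one macroion. It follows that the van't Hoff law is a lower bound for every shape, density, charge and salt concentration. The condition on the permittivity is sharp. Without salt and dielectric contrast, the bound is raised by an explicit counterion term. In the dilute limit the equation of state is determined exactly. It is the Donnan law with a renormalized charge which solves an obstacle problem and saturates in proportion to the capacitance of the macroion.
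\end{abstract}

\maketitle

Langmuir~\cite{Langmuir} argued from the Debye-H\"uckel theory that Coulomb forces lower the osmotic pressure of a colloid so far that it separates into a dense phase and a nearly empty one. To free this argument from linearization, Sogami~\cite{Sogami} expressed the Helmholtz and Gibbs free energies as integrals over the solution of the PB (Poisson-Boltzmann) equation. Their difference gave
\begin{equation}
 PV=kTN+E, \label{sogami}
\end{equation}
where $N$ is the number of small ions and $E$ is the field energy, and this was read as a confirmation of Langmuir's view. However, $E$ is the integral of a square, so Eq.~(\ref{sogami}) cannot lower the pressure. Moreover, its Gibbs energy comes from varying the valencies of fixed macroions rather than their number, a construction~\cite{SogamiIse} disputed since Overbeek~\cite{Overbeek}.

Observations of voids~\cite{Ito} and the instabilities of volume-term theories~\cite{volume} have kept the question alive. Within the nonlinear theory, two kinds of exact results speak against cohesion. First, two macroions repel when the potential has mirror symmetry between them~\cite{Neu}. Second, in the cell model the osmotic pressure is nonnegative~\cite{Deserno}, the bulk modulus is positive~\cite{Tellez}, and the instability disappears with the linearization~\cite{spurious}. The first result concerns a symmetric pair, and the second replaces the suspension by one macroion. Neither controls the pressure of many moving macroions, least of all the platelets and rods that Langmuir had in mind.

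In this article we treat that problem. We form the Gibbs energy from the chemical potentials of the macroions themselves and prove the inequality that takes the place of Eq.~(\ref{sogami}). We then find the exact range of permittivities in which it holds, and derive the equation of state in the dilute limit.

We put $kT=1$, measure potentials in units of $kT/e$, and denote the Bjerrum length by $\lambda$. Macroions are called particles. The model is the following.
\begin{enumerate}
\item The container is a cube $\Lambda$ of volume $V$, on whose walls the normal field vanishes. It holds a set $I=\{1,\dots,M\}$ of disjoint rigid particles.

\item Particle $n$ is the closure $K_n$ of a bounded Lipschitz domain with connected complement. Its surface $S_n$ carries the charge density $Z_n\sigma_n$, where $Z_n>0$, $\sigma_n\ge0$ is bounded and $\oint_{S_n}\sigma_n=1$. Its permittivity is $\eta$ times that of the solvent. The case $\eta=0$ is the boundary condition of Ref.~\cite{Sogami}, and functions are then defined outside the particles only.

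\item Small ions are excluded from the particles and have fixed activities $c_j>0$. Their total density at potential $\chi$ is
\begin{equation}
 p(\chi)=\sum_j c_je^{-z_j\chi},
\end{equation}
with at least one $z_j<0$. The pressure of the salt reservoir is $p_0=\inf p$. Without salt, $p_0=0$.

\item If only the particles of $A\subset I$ are present, let $D_A$ be the solvent region, and let $\epsilon_A$ equal $1$ in $D_A$ and $\eta$ elsewhere. The grand potential of the small ions is $\Omega_A=\sup_\chi J_A[\chi]$, taken over $H^1$ functions, with
\begin{equation}
 J_A[\chi]=\sum_{n\in A}Z_n\oint_{S_n}\sigma_n\chi
 -\frac1{8\pi\lambda}\int_\Lambda\epsilon_A|\nabla\chi|^2-\int_{D_A}p(\chi). \label{J}
\end{equation}
This is the usual concave PB functional~\cite{Reiner}, the counterpart at fixed activities of the functional of Ref.~\cite{Sogami}. For nonempty $A$ it has a unique bounded maximizer $\phi_A$, which solves the PB equation. We write $D=D_I$.

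\item The particles move with the weight $e^{-\Omega_A}$, which is set to zero if they overlap or cross a wall. Their excess free energy is $F_A=-\ln{\mathbb E}\,e^{-\Omega_A}$, where ${\mathbb E}$ averages over independent uniform positions and orientations. Brackets $\langle\cdot\rangle$ denote the Gibbs average for $A=I$.
\end{enumerate}

Let $I_n=I\setminus\{n\}$. The excess chemical potential of particle $n$ is $F_I-F_{I_n}$. The difference of the Gibbs and Helmholtz free energies, with its ideal part $M$, therefore defines the pressure in the container by
\begin{equation}
 P_\Lambda V=M+\sum_n(F_I-F_{I_n})-F_I. \label{Pfinite}
\end{equation}

For identical particles we also use the thermodynamic limit $V/M\to v=1/\rho$. Dividing $\Lambda$ into subcubes and allowing $\chi$ to jump between them can only raise the supremum of Eq.~(\ref{J}). Hence the partition function is supermultiplicative, and the choice $\chi=0$ gives stability. By the standard argument~\cite{Ruelle}, the free energy per particle
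\begin{equation}
 f(v)=-\ln v-1+\lim F_I/M
\end{equation}
exists, is convex, and does not exceed the free energy per particle of any finite cube with the same $v$. The pressure is $P=-f'(v)$ and the osmotic pressure is $\Pi=P-p_0$. All statements below hold for both one-sided derivatives, at densities below closest packing. It is convenient to put
\begin{equation}
 \fex(v)=f(v)+\ln v+1+p_0v,\qquad \fex'(v)=\rho-\Pi. \label{fex}
\end{equation}

Our starting point is an inequality for a fixed configuration. It rests on exchanging maxima and minima of potentials, a device familiar from the theory of capacities~\cite{Choquet}. Write ${\cal E}(\chi)=p(\chi)+|\nabla\chi|^2/8\pi\lambda$.

\medskip
{\bf [Theorem 1]} Let $\eta\le1$. Let $A_1,\dots,A_m$ be nonempty subsets of $I$ such that each particle lies in exactly $k$ of them, $k<m$. Put $\phi_i=\phi_{A_i}$, and let $\chi_1\ge\dots\ge\chi_m$ be the values $\phi_1,\dots,\phi_m$ sorted at each point. Then
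\begin{equation}
 k\Omega_I-\sum_{i=1}^m\Omega_{A_i}\ \ge\
 \sum_{i>k}\int_D{\cal E}(\chi_i)+\sum_n\sum_{i:\,n\notin A_i}\int_{K_n}p(\phi_i)\ \ge\ (m-k)p_0V. \label{cover}
\end{equation}

To prove this we use $\chi_1,\dots,\chi_k$ as trial functions for $\Omega_I$. Sorting is a finite sequence of maxima and minima. It therefore preserves $H^1$, commutes with traces, and almost everywhere just permutes the pairs $(\phi_i,\nabla\phi_i)$. On $S_n$, the $k$ largest values add up to at least as much as any $k$ values, so
\[
 \sum_{i\le k}\chi_i\ge\sum_{i:\,n\in A_i}\phi_i .
\]
In $D$ we have
\[
 \sum_{i\le k}{\cal E}(\chi_i)=\sum_i{\cal E}(\phi_i)-\sum_{i>k}{\cal E}(\chi_i).
\]
Inside $K_n$, the assumption $\eta\le1$ gives
\[
 \eta\sum_{i\le k}|\nabla\chi_i|^2\le\eta\sum_i|\nabla\phi_i|^2\le\sum_i\epsilon_{A_i}|\nabla\phi_i|^2 .
\]
Finally, when $n\notin A_i$, the term $-\int_{K_n}p(\phi_i)$ occurs in $J_{A_i}$ and has no counterpart in $J_I$. Adding these contributions, and using $\sigma_n\ge0$, we see that $\sum_{i\le k}J_I[\chi_i]-\sum_iJ_{A_i}[\phi_i]$ is at least the middle member of Eq.~(\ref{cover}). Since $J_I[\chi_i]\le\Omega_I$ and $p\ge p_0$, the theorem follows.

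For $k=1$, Theorem 1 says that $U_A=\Omega_A+p_0V$ is superadditive. No cluster has a lower free energy than its separate parts, whatever the shapes and orientations. This is the analogue of Teller's no-binding theorem in the Thomas-Fermi theory~\cite{Teller}.

The pressure requires the opposite extreme, $k=m-1$. Let $M\ge2$, and define the lower envelope $\phi_*=\min_n\phi_{I_n}$ in $D$, completed by $\phi_*=\phi_{I_n}$ in $K_n$. Its ion number and field energy are
\begin{equation}
 N_*=\int_\Lambda p(\phi_*),\qquad E_*=\frac1{8\pi\lambda}\int_D|\nabla\phi_*|^2 .
\end{equation}

\medskip
{\bf [Theorem 2]} Let $\eta\le1$. For any mixture of particles,
\begin{equation}
 P_\Lambda V\ \ge\ M+\langle N_*+E_*\rangle\ \ge\ M+p_0V. \label{eos}
\end{equation}
For identical particles in the thermodynamic limit, $\Pi\ge\rho$ at every density. In the presence of salt, $\Pi/\rho\to1$ as $\rho\to0$, so the coefficient of $\rho$ is optimal.

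\medskip
Theorem 1 with $A_n=I_n$ reads $(M-1)\Omega_I-\sum_n\Omega_{I_n}\ge N_*+E_*$. We combine it with the Loomis-Whitney inequality in Finner's form~\cite{Finner}. This states that if $\Phi_n\ge0$ depends on all but the $n$-th of $M$ independent variables, then
${\mathbb E}\prod_n\Phi_n^{1/(M-1)}\le\prod_n({\mathbb E}\,\Phi_n)^{1/(M-1)}$.
Deleting a particle from an allowed configuration leaves it allowed. With $\Phi_n=e^{-\Omega_{I_n}}$ we therefore obtain
\begin{equation}
 e^{-F_I}\Bigl\langle e^{(N_*+E_*)/(M-1)}\Bigr\rangle
 \le{\mathbb E}\prod_n e^{-\Omega_{I_n}/(M-1)}
 \le\prod_ne^{-F_{I_n}/(M-1)} .
\end{equation}
Jensen's inequality and Eq.~(\ref{Pfinite}) now give Eq.~(\ref{eos}).

For identical particles write $F_M$ for $F_I$. Then Eq.~(\ref{eos}) becomes
\begin{equation}
 \frac{F_M+p_0V}{M}-\frac{F_{M-1}+p_0V}{M-1}\ \ge\ \frac{\langle N_*\rangle-p_0V}{M(M-1)}\ \ge\ 0. \label{step}
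\end{equation}
Thus $\fex$ is nonincreasing in $v$, and $\Pi\ge\rho$ by Eq.~(\ref{fex}). With salt, the constant trial function that minimizes $p$ bounds $\fex$ from below, so $\fex$ has a limit as $v\to\infty$. For $0<\theta<1$, convexity of $f$ gives
\[
 (1-\theta)\,\Pi v\le-\ln\theta+\fex(\theta v)-\fex(v).
\]
Letting $v\to\infty$ and then $\theta\to1$ completes the proof.

Thus the integrals in Eq.~(\ref{sogami}) do enter the true equation of state. They give a lower bound, and they must be evaluated on $\phi_*$ instead of $\phi_I$. Although $\phi_*$ is a many-body object, $N_*$ can be estimated from the data of one particle. Define a length ${\cal C}_\sigma$ by
\begin{equation}
 \frac1{{\cal C}_\sigma}=\oint\!\!\oint\frac{\sigma(\br)\sigma(\br')}{|\br-\br'|}.
\end{equation}
It equals the capacitance when $\sigma$ is the equilibrium distribution of a conductor, and the radius for a uniformly charged sphere.

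\medskip
{\bf [Theorem 3]} Consider identical particles with $\eta=1$, monovalent counterions and no salt. At every density,
\begin{equation}
 \Pi\ge(1+Z_*)\rho,\qquad
 Z_*=\begin{cases}
 Z\bigl(1-\tfrac12\sqrt{Z\lambda/{\cal C}_\sigma}\,\bigr), & Z\lambda/{\cal C}_\sigma\le16/9,\\[2pt]
 16\,{\cal C}_\sigma/(27\lambda), & Z\lambda/{\cal C}_\sigma\ge16/9 .
 \end{cases} \label{Zstar}
\end{equation}

Here $p=ce^\chi$. The idea is to compare with weaker charges that the ions can penetrate. Fix $0<q\le Z$, and let $\tau_n$ be the surface charge $q\sigma_n$. Let $g$ be the Neumann solution in $\Lambda$ of
\begin{equation}
 -\frac{\nabla^2g}{4\pi\lambda}+ce^{g}=\sum_k\tau_k , \label{g}
\end{equation}
and let $g_n$ be the solution with $\tau_n$ omitted. Removing sources or adding sinks lowers the solution, as one sees by testing with the positive part of the difference. Hence $g_n\le g$ and $g_n\le\phi_{I_n}$. Put $\nu=ce^g$ and $w_n=1-e^{g_n-g}$, so that $0\le w_n<1$ and $\int\nu=Mq$. Using $\max_nw_n\le(\sum_nw_n^2)^{1/2}$ and the Schwarz inequality,
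\begin{equation}
 N_*\ge\int\nu\,(1-\max_nw_n)\ge Mq-\Bigl(Mq\sum_n\int\nu w_n^2\Bigr)^{1/2}. \label{Nstar}
\end{equation}

The difference $u_n=g-g_n$ satisfies $-\nabla^2u_n/4\pi\lambda+\nu w_n=\tau_n$. Test this with $1$ and with $w_n$, and note that $\nabla u_n\cdot\nabla w_n\ge|\nabla w_n|^2$. With $\|\cdot\|$ the $L^2$ norm, we find
\begin{equation}
 \int\nu w_n=q,\qquad
 \int\nu w_n^2+\frac{\|\nabla w_n\|^2}{4\pi\lambda}\le\oint\tau_nw_n\le q. \label{test}
\end{equation}

We next show that the mean $\bar w_n$ over $\Lambda$ is small. Constants $C$ do not depend on $M$ or the configuration. For any $h$ of zero mean, the trace inequality on the disjoint bodies $K_k$, followed by the H\"older and Sobolev inequalities, gives
\begin{equation}
 \Bigl|\sum_k\oint\tau_kh\Bigr|\le C\sum_k\bigl(\|h\|_{L^6(K_k)}+\|\nabla h\|_{L^2(K_k)}\bigr)\le CM^{5/6}\|\nabla h\| .
\end{equation}
Testing Eq.~(\ref{g}) with $g-\bar g$ gives $\|\nabla g\|\le CM^{5/6}$, because $\int\nu(g-\bar g)\ge0$. Testing it with $w_n-\bar w_n$ and using Eq.~(\ref{test}) gives $|q-Mq\bar w_n|\le CM^{5/6}$. Hence $\bar w_n\le CM^{-1/6}$.

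Let $G$ be the Neumann Green function of the cube, with singularity $1/|\br-\br'|$. The maximum over $h$ of $\oint\tau_n(h-\bar h)-\|\nabla h\|^2/4\pi\lambda$ is $(\lambda/4)\oint\!\oint\tau_nG\tau_n$. So Eq.~(\ref{test}) implies
\begin{equation}
 \int\nu w_n^2\le q\bar w_n+\frac\lambda4\oint\!\!\oint\tau_nG\tau_n .
\end{equation}
By the method of images, $G=1/|\br-\br'|+O(1/d)$ at distances greater than $d$ from the walls. Take $d=V^{1/6}$. Only $O(V^{5/6})$ disjoint particles come closer to a wall, and for these we use $\int\nu w_n^2\le q$. Then Eq.~(\ref{Nstar}) yields
\begin{equation}
 N_*/M\ge q\bigl(1-\tfrac12\sqrt{q\lambda/{\cal C}_\sigma}\,\bigr)-o(1),
\end{equation}
uniformly over configurations and over compact ranges of positive densities. The maximum over $q\le Z$ is $Z_*$. Summing Eq.~(\ref{step}) over $M$ gives $\fex(v)-\fex(v')\ge Z_*\ln(v'/v)$ for $v<v'$, which proves Eq.~(\ref{Zstar}).

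Polarization is known to produce attraction between like charges in unscreened electrostatics~\cite{Duan}. The next theorem shows that it destroys both Theorem 1 and Theorem 2 as soon as $\eta$ exceeds $1$.

\medskip
{\bf [Theorem 4]} For every $\eta>1$ there are a particle, a monovalent salt concentration and a Bjerrum length such that two identical particles bind and $\Pi<\rho$ at some density.

\medskip
Let $K$ be a cube of side $a$, with $\sigma$ uniform on a unit disc at the center of one face. Take $Z=1/\lambda$ and $p=(2b/\lambda)\cosh\chi$. Apart from the constant $p_0|K|$ per particle, which we omit, $\lambda U_A$ is the maximum of
\begin{equation}
 \hat J=\sum_{n\in A}\oint\sigma_n\chi-\frac1{8\pi}\int\epsilon_A|\nabla\chi|^2-2b\int_{D_A}(\cosh\chi-1),
\end{equation}
which does not contain $\lambda$. Let $\psi$ solve $-\nabla^2\psi=4\pi\sigma$ in free space, and put $E_0=\|\nabla\psi\|^2/8\pi$. Since $\eta>1$, we can choose numbers with $E_0/\eta<e_2<e_1<2E_0/(1+\eta)$.

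For one particle and $b=0$, the trial function $2\psi/(1+\eta)$ gives $\hat J\to2E_0/(1+\eta)$ as $a\to\infty$, because the cube then fills a half space. For a pair, bring the charged faces together with a lateral shift $a/4$, and put ${\bf X}=\nabla(\psi_1+\psi_2)/4\pi$. As $a\to\infty$ and the gap closes, the discs move apart and each becomes embedded in the permittivity $\eta$. Thus $2\pi\int|{\bf X}|^2/\epsilon\to2E_0/\eta$. Fix $a$ and an open set of such pair configurations on which this integral is less than $2e_2$ by a fixed margin. Then cut off the one-particle trial function at a large radius, and fix $b>0$ so small that it gives $\hat J\ge e_1$.

Place the pair near the center of a container of side $\ell$. Let $\theta$ be a cutoff that equals $1$ on the central half-size cube and $0$ on the walls, with $|\nabla\theta|\le C/\ell$. Then $\sum_n\oint\sigma_n\chi=\int\theta{\bf X}\cdot\nabla\chi+\int\chi\,{\bf X}\cdot\nabla\theta$. Completing squares, with $2(\cosh\chi-1)\ge\chi^2$, we get
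\begin{equation}
 \hat J\le2\pi\int\frac{|{\bf X}|^2}{\epsilon}+\frac1{4b}\int({\bf X}\cdot\nabla\theta)^2\le2e_2
\end{equation}
for large $\ell$, since the last integral is $O(\ell^{-3})$. So the pair binds. It also follows that $\fex(\ell^3/2)\le e_2/\lambda+C$, with $C$ independent of $\lambda$.

It remains to bound $\fex$ from below at low density. Call two particles neighbors if their centers are within a distance $R$, chosen so that the trial functions of non-neighbors have disjoint supports. Adding the trial functions of the particles without neighbors gives $\lambda U_I\ge e_1(M-M')$, where $M'$ counts the remaining particles. The hard cores allow at most some number $n_0$ of neighbors. Hence $M'\le(n_0+1)Y$, where $Y$ counts the particles having a neighbor of smaller label. Placing the particles one at a time gives ${\mathbb E}\,e^{sY}\le(1+e^s\rho\,4\pi R^3/3)^M$ for $s\ge0$. Therefore $\liminf_{v\to\infty}\fex(v)\ge e_1/\lambda$. For small $\lambda$ this exceeds $\fex(\ell^3/2)$. So $\fex$ increases somewhere, and there $\Pi<\rho$ by Eq.~(\ref{fex}).

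We finally turn from bounds to an exact equation of state. For a sphere, condensation of counterions is known to set in at a charge that grows logarithmically with dilution~\cite{log}. This indicates the scaling in which the dilute limit remains nonlinear. Let the particles be identical, and choose the unit of length so that $K$ lies in the unit ball. Put
\begin{equation}
 L=\ln(1/\rho),\qquad\gamma=L/\lambda,\qquad Z=\zeta\gamma,\qquad p=\gamma\rho\,b,\qquad b(\chi)=\sum_jb_je^{-z_j\chi}, \label{scaling}
\end{equation}
with $\zeta$ and $b_j$ fixed. Let $z=\max_j(-z_j)$ be the highest counterion valency. For a single particle in free space, let $\Psi$ be the unique solution of the obstacle problem
\begin{equation}
 \max\Bigl\{\zeta\oint\sigma\psi-\frac1{8\pi}\int\epsilon|\nabla\psi|^2\ :\ \psi\le\frac1z\ \hbox{outside }K,\ \ \psi(\infty)=0\Bigr\}. \label{obstacle}
\end{equation}
Truncation and harmonic replacement show that $\Psi$ is positive and harmonic outside $K$. Define $Q>0$ by $\Psi\sim Q/|\br|$ at infinity.

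\medskip
{\bf [Theorem 5]} Let $\eta\le1$, and let $\rho\to0$ in the scaling (\ref{scaling}). Then, uniformly in $\lambda\le1$, the pressure obeys the Donnan law with the charge $Z_{\rm eff}=\gamma Q$:
\begin{equation}
 P=[1+o(1)]\,p(t_*),\qquad p'(t_*)=\rho Z_{\rm eff}. \label{law}
\end{equation}
If the unconstrained maximizer of Eq.~(\ref{obstacle}) does not exceed $1/z$, then $Z_{\rm eff}=Z$. In general $Q\le{\cal C}/z$, where ${\cal C}$ is the capacitance of $K$. If $\sigma>0$ almost everywhere, then $Q\to{\cal C}/z$ as $\zeta\to\infty$.

\medskip
We begin with the statements on $Q$. The first is Gauss's law. The second follows from $\Psi\le\psi_K/z$ outside $K$, where $\psi_K$ is the capacitary potential. For the third, comparison with $\psi_K/z$ in Eq.~(\ref{obstacle}) gives
\[
 \zeta\oint\sigma\Bigl(\frac1z-\Psi\Bigr)+\frac1{8\pi}\int\epsilon|\nabla\Psi|^2\le\frac{\cal C}{2z^2}.
\]
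As $\zeta\to\infty$, every weak limit of $\Psi$ is thus harmonic outside $K$ with boundary value $1/z$. It equals $\psi_K/z$, and the flux converges.

To prove Eq.~(\ref{law}), fix any $t$ with $b'(t)>0$. Let $B$ be the ball of radius $R=L^2$ about the particle, and put
\[
 h(y)=p(t+y_+)-p(t)-p'(t)y_+,\qquad y_+=\max(y,0).
\]
This function is convex and satisfies $0\le h(y)\le p(t+y)$. Let $y$ maximize
\begin{equation}
 Z\oint\sigma y-\frac1{8\pi\lambda}\int_B\epsilon|\nabla y|^2-\int_{B\setminus K}h(y) \label{one}
\end{equation}
subject to $y=0$ on $\partial B$, and call the maximum $H$. Replacing $y$ by $y_+$ shows that $y\ge0$. We extend $y$ by zero. With the flux density $j=-\partial_ry/4\pi\lambda\ge0$ on $\partial B$, the Euler equation is
\begin{equation}
 Z\oint\sigma w-\frac1{4\pi\lambda}\int_B\epsilon\nabla y\cdot\nabla w-\int_{B\setminus K}h'(y)w=\oint_{\partial B}jw \label{euler}
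\end{equation}
for arbitrary $w$. We claim that
\begin{equation}
 j\le\frac{C\gamma}{R^2},\qquad\oint_{\partial B}j=\gamma\,[Q+o(1)],\qquad\int_{B\setminus K}y\le CLR^{5/2}. \label{claim}
\end{equation}

Indeed, $\psi_L=y/L$ maximizes the functional of Eq.~(\ref{obstacle}) with the constraint replaced by the penalty $(\lambda/L^2)\int h(L\psi)$. The density of this penalty does not depend on $\lambda$. It is at most $CL^{-1}e^{L(z\psi-1)}$, and it is at least $C^{-1}L^{-1}e^{L(z\psi-1)}$ where $L\psi\ge1$. Comparison with $\psi=0$ bounds both the Dirichlet integral and the penalty of $\psi_L$. The Sobolev inequality then gives the last estimate in Eq.~(\ref{claim}). Also, for each $\delta>0$, the solvent volume in which $\psi_L>1/z+\delta$ tends to zero. So every weak limit point obeys the constraint. Conversely, a compactly supported function obeying the constraint has penalty $O(1/L)$, and such functions approximate $\Psi$. By upper semicontinuity and uniqueness, $\psi_L\to\Psi$ weakly, and strongly in $L^2_{\rm loc}$.

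Now $\psi_L$ is subharmonic in $B\setminus K$, and $\Psi\le1/(z|\br|)$ for $|\br|\ge1$. The mean value inequality on balls of radius $1/2$ shows that $y\le2L/3z$ on $|\br|=2$ for large $L$. By the maximum principle,
\[
 y\le\frac{2L}{3z}\,\frac{|\br|^{-1}-R^{-1}}{2^{-1}-R^{-1}}\qquad(2\le|\br|\le R).
\]
This gives the bound on $j$. It also gives $h'(y)\le C\gamma e^{-L/3}$ in this shell. Insert in Eq.~(\ref{euler}) a fixed smooth $w$ that vanishes for $|\br|\le2$ and equals $1$ for $|\br|\ge3$. Then $\gamma^{-1}\oint j\to-(4\pi)^{-1}\int\nabla\Psi\cdot\nabla w=Q$, which proves the claim.

We next bound $f$ from below, in the spirit of the ion-sphere bound for jellium~\cite{LiebNarnhofer}. Attach a copy $y_n$ of $y$ to each particle and use $\chi=t+\max_ny_n$ in Eq.~(\ref{J}). On $S_n$ we have $\chi\ge t+y_n$. In the solvent,
\[
 {\cal E}(\chi)\le p(t)+\sum_n\Bigl[h(y_n)+p'(t)y_n+\frac{|\nabla y_n|^2}{8\pi\lambda}\Bigr].
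\]
Inside the particles, $\eta\le1$ bounds the gradient term as in Theorem 1. Hence, in every configuration,
\[
 \Omega_I\ge M\Bigl[Zt+H-p'(t)\int_{B\setminus K}y\Bigr]-p(t)V .
\]
By Eq.~(\ref{claim}) the integral term is $o(\gamma)$. Keeping $Z$ and $p$ fixed, we obtain for all $v$
\begin{equation}
 f(v)\ge Zt+H-p(t)v-\ln v-1-o(\gamma). \label{lower}
\end{equation}

For the upper bound take a cube $\Lambda$ of volume $v_t=Q/[\rho\,b'(t)]$. Place one particle, with any orientation, anywhere in the central half-size cube. Write an arbitrary trial function as $\chi=t+y+w$. The inequality $h(y+w)\le p(t+y+w)$, the concavity of Eq.~(\ref{one}) and Eq.~(\ref{euler}) give
\begin{equation}
 J[\chi]\le Zt+H+\oint_{\partial B}jw-\int_{\Lambda\setminus B}\Bigl[p(t+w)+\frac{|\nabla w|^2}{8\pi\lambda}\Bigr].
\end{equation}
Let $\bar w$ be the mean of $w$ over $\Lambda\setminus B$. The scale-invariant Sobolev inequality in $\Lambda\setminus B$ and the trace inequality in the shell $R<|\br|<2R$ give
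\[
 \oint_{\partial B}|w-\bar w|\le CR^{3/2}\|\nabla w\|_{L^2(\Lambda\setminus B)} .
\]
By Eq.~(\ref{claim}), the term $\oint j(w-\bar w)$ and the gradient term therefore add up to at most $C\lambda\gamma^2/R=C\gamma/L$. By Jensen's inequality, the remaining terms containing $w$ are at most
\[
 \gamma\Bigl\{[Q+o(1)]\,\bar w-\Bigl[\frac{Q}{b'(t)}+o(1)\Bigr]b(t+\bar w)\Bigr\}.
\]
This is maximal at $\bar w=o(1)$, with value $-p(t)v_t+o(\gamma)$. Consequently
\begin{equation}
 f(v_t)\le Zt+H-p(t)v_t-\ln(v_t/8)+o(\gamma). \label{upper}
\end{equation}

The unknown $H$ cancels between Eqs.~(\ref{lower}) and (\ref{upper}). The logarithms differ by $O(1)$, which is $o(\gamma)$ because $\gamma\ge L$. Thus
\begin{equation}
 f(1/\rho)-f(v_t)\ge p(t)\,(v_t-1/\rho)-o(\gamma).
\end{equation}
The condition on $t_*$ is $b'(t_*)=Q$. If $t<t_*$, then $v_t>1/\rho$, and convexity of $f$ gives $P\ge p(t)-o(\gamma\rho)$. If $t>t_*$, it gives $P\le p(t)+o(\gamma\rho)$. Letting $t\to t_*$ after $\rho\to0$ proves Theorem 5.

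For a salt-free suspension with one kind of counterion, Eq.~(\ref{law}) says $P\simeq\rho Z_{\rm eff}/z$. If the particles have size $a$ and are charged all over, the saturated pressure is
\begin{equation}
 P\simeq kT\rho\,\frac{\cal C}{z^2\lambda}\,\ln\frac1{\rho a^3},
\end{equation}
so the shape enters through the capacitance alone. For a uniformly charged unit sphere, $Q=\min(\zeta,1/z)$, in agreement with the one-particle results~\cite{log}. The picture of a saturated particle as an equipotential body was proposed in Ref.~\cite{TBA}. Here it is derived for the full suspension, and Eq.~(\ref{obstacle}) also describes the partly saturated regime. Whenever $Z_{\rm eff}<Z$, the salt-free pressure is below the ideal pressure $\rho Z/z$ of the counterions, while Eq.~(\ref{sogami}) puts it above. That equation is therefore not an equation of state of the PB theory.

These results divide Langmuir's proposal into two parts. Coulomb forces do lower the pressure, by the factor $Z_{\rm eff}/Z$ in a dilute salt-free suspension. But for $\eta\le1$, which includes latex, silica and clay in water, they cannot lower $\Pi$ below $\rho kT$. A phase of positive density thus cannot coexist with particle-free solution, for which $\Pi=0$. Any linearized or volume-term calculation that violates Theorem 2 or Theorem 3 has departed from the PB theory it approximates. The theorems do not exclude freezing, orientational ordering or other transitions at positive osmotic pressure. Nor do they cover correlations between small ions or charges of both signs on one particle, and the constant in Theorem 3 is established only for $\eta=1$. Within the mean-field theory of like-charged particles, cohesion requires a permittivity above that of the solvent, and by Theorem 4 any excess suffices for a suitable particle.

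\end{document}
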